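\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\Sob}{{\mathsf H}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}
\let\geq\geqslant
\let\leq\leqslant

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

\begin{document}
\title[Exceptional levels in spectral gaps]{Exceptional levels in spectral gaps: a solution of the completeness problem of Deift and Hempel}
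\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy
\subjclass[2020]{Primary 35P20; Secondary 35J10, 47A55, 47B50}
\keywords{spectral flow, spectral gaps, large coupling constant, completeness problem, Birman--Schwinger principle}

\begin{abstract}
Let $H$ be a Schr\"odinger operator in $\R^d$ with a bounded potential, and let $W$ be a decaying potential which is positive somewhere. The completeness problem asks whether every point of a spectral gap of $H$ is an eigenvalue of $H-tW$ for some $t>0$. We show that the answer is negative, for every $H$ and at every gap level above the bottom of the essential spectrum. The potential $W$ can be taken smooth and in weak $L^{d/2}$, which is the borderline class. More generally, the spectral flow through one level is an essentially arbitrary integer valued function of $t$. In contrast, the flows through two levels of one gap obey a sharp inequality of Weyl type for every $W$. For periodic $H$ in dimension one, we give counterexamples with the optimal power decay up to a logarithm.
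\end{abstract}

\maketitle

\section{Introduction}\label{sec.a}

\subsection{The completeness problem}
Consider the operator $H=-\Delta+V$ in $L^2(\R^d)$, $d\geq1$, where $V$ is real and bounded; the main example is a periodic $V$. Let $W=W_+-W_-$ be a bounded real function which tends to zero at infinity. The operators $H-tW$, $t\in\R$, have the same essential spectrum, and their eigenvalues in its gaps move with $t$. Fix a level $\lambda\in\R\setminus\sigma(H)$. We call a real number $t$ a \emph{crossing} if $\lambda$ is an eigenvalue of $H-tW$.

Suppose that $W_+\not\equiv0$. As $t$ grows, the well $-tW_+$ pulls down more and more eigenvalues, and one expects them to reach every level. The level $\lambda$ is called \emph{exceptional} if this fails, that is, if
\begin{equation}
\lambda\notin\sigma(H-tW)\quad\text{for all }t>0.
\label{a1}
\end{equation}
The completeness problem, raised by P.~Deift and R.~Hempel \cite{DH} and pursued in \cite{GS,ADH}, asks whether exceptional levels can occur.

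For $W\geq0$ they cannot, by the Birman--Schwinger principle. If $W$ changes sign, the eigenvalues are not monotone in $t$. It was shown in \cite{DH}, under restrictions on $W$, that a gap contains at most one exceptional level. Exceptional levels were later ruled out for compactly supported $W$, and for classes of potentials in which $W_-$ decays fast enough or is dominated by $W_+$; see \cite{GS,ADH} and the survey \cite{Hempel}.

Much of the later work concerns the spectral flow $\Xi(\lambda,t)$. This is the number of eigenvalues of $H-sW$ which pass $\lambda$ upwards as $s$ runs from $0$ to $t$, minus the number of those which pass it downwards. Its asymptotics was studied by M.~Birman \cite{Birman} for perturbations of a fixed sign and by O.~Safronov \cite{Saf1,Saf2} for perturbations of a variable sign. A.~Pushnitski \cite{P} gave a short proof of Safronov's theorem, based on the index of a pair of projections. For example, if $d\geq3$ and $W\in L^{d/2}(\R^d)$, then
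\begin{equation}
\lim_{t\to\infty}t^{-d/2}\,\Xi(\lambda,t)=-C_d\int W_+^{d/2}dx,
\label{a2}
\end{equation}
where $(2\pi)^dC_d$ is the volume of the unit ball. A formula of this kind excludes exceptional levels if its coefficient is not zero, but gives no information when the upward and downward flows balance. Switching on $W_+$ and $W_-$ one after the other does not help either, as noted in \cite{HS}.

We know of no earlier example of an exceptional level for a Schr\"odinger operator. For one-dimensional Dirac operators, a symmetry can remove all crossings \cite{ELP}.

\subsection{Results}
For a bounded function $U\geq0$, let $n(s;U)$ be the number of unit lattice cubes on which the essential supremum of $U$ exceeds $s$. We prove the following.

(i) \emph{Exceptional levels exist.} For every bounded $V$ and every $\lambda\notin\sigma(H)$ with $\lambda>\inf\sigma_{ess}(H)$, there is a smooth $W$ which satisfies \eqref{a1}. Its positive part is non-zero and compactly supported, and
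\begin{equation}
n(s;W_-)=O(s^{-d/2}),\quad s\to+0
\label{a3}
\end{equation}
(Theorem~\ref{th.d1}). Both the condition on $\lambda$ and the rate are sharp: no level below $\inf\sigma_{ess}(H)$ is exceptional, and no level at all is exceptional if $O$ in \eqref{a3} is replaced by $o$ (Corollary~\ref{cr.c2}).

(ii) \emph{The flow through one level obeys no law.} The crossings and their directions can be prescribed at will, with any accuracy (Theorem~\ref{th.d2}). If $\lambda$ is in the lower half of a gap, this can be done for both signs of $t$ at once. In particular, $\lambda$ may be missed by $H-tW$ for all real $t$.

(iii) \emph{The flows through two levels obey a universal law.} For two levels $\lambda_1<\lambda_2$ of one gap and an explicit $q>1$ independent of $W$, one has
$$
\liminf_{t\to\infty}t^{-d/2}\bigl(\Xi(\lambda_1,t)-\Xi(\lambda_2,qt)\bigr)\geq C_d(q^{d/2}-1)\int W_+^{d/2}dx
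$$
(Theorem~\ref{th.c1}). No rate of decay and no regularity of $W$ is assumed.

(iv) For $d=1$ and periodic $V$, the potential in (i) can be replaced by a bounded one with $W(x)=O(\abs{x}^{-2}\log^2\abs{x})$ (Theorem~\ref{th.e1}). The decay $o(\abs{x}^{-2})$ already excludes exceptional levels.

\subsection{The method}
A distant repulsive bump lifts an eigenvalue from the band below $\lambda$. We tune the bump so that this eigenvalue reaches $\lambda$ at the same coupling as a descending one. The two branches repel each other, and neither of them touches $\lambda$. In terms of the Birman--Schwinger operator, two real eigenvalues of opposite types collide and leave the real axis; this is M.~Krein's mechanism, see \cite{GLR}. We repeat the operation infinitely many times, as in the constructions of sparse potentials \cite{Pearson}. To obtain the sharp rate \eqref{a3}, we design a bump which lifts exactly one eigenvalue however strong it is, and we count negative squares as in the theory of Pontryagin spaces.

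The idea of comparing two levels goes back to \cite{DH}. Our use of it rests on the fact that the flow through a suitably tilted line in the $(t,\lambda)$ plane is monotone. The calculus of the index $\Xi$ and the comparison with block diagonal operators are taken from \cite{P}.

\subsection{Notation}
For a self-adjoint $M$, we write $E_M(\delta)$ for its spectral projection associated with an interval $\delta$, and $N(\delta;M)$ for the rank of this projection. Sobolev spaces are denoted by $\Sob^s$, and singular numbers by $s_n$. The letters $C$ and $c$ stand for positive constants which may change from line to line.

\section{Crossings and the function $\Xi$}\label{sec.b}
In this section we collect the properties of the spectral flow that we need, and describe the crossings as eigenvalues of a compact operator.

\subsection{The function $\Xi$}
Let $M$ be self-adjoint and lower semibounded, let $\wt M-M$ be form-compact with respect to $M$, and let $\lambda\notin\sigma_{ess}(M)$. Set
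$$
\Xi(\lambda;\wt M,M)=\ind\bigl(E_M(-\infty,\lambda),E_{\wt M}(-\infty,\lambda)\bigr),
$$
where $\ind(P,Q)=\dim\Ker(P-Q-I)-\dim\Ker(P-Q+I)$. We use the following facts from \cite[Sections 2, 3]{P}. The index satisfies the chain rule for projections with compact differences. The number $\Xi(\lambda;\wt M,M)$ equals the spectral flow from $M$ to $\wt M$, is non-decreasing in $\wt M$, and is additive with respect to orthogonal sums.

We write $\Xi(\lambda,t)=\Xi(\lambda;H-tW,H)$ and $G=(H-\lambda)^{-1}$. The generalised Birman--Schwinger principle states that for $t>0$,
\begin{equation}
\Xi(\lambda,t)=\Xi(0;J-tT,J),\qquad J=\sign W,\quad T=\abs{W}^{1/2}G\abs{W}^{1/2},
\label{b1}
\end{equation}
where $J$ and $T$ act in $L^2(\{W\neq0\})$. For any compact self-adjoint $T$,
\begin{equation}
\begin{split}
\Xi(0;I-T,I)&=-N((1,\infty);T),\\
\Xi(0;-I-T,-I)&=N((-\infty,-1];T).
\end{split}
\label{b2}
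\end{equation}
Let $\NN(\lambda,t)$ be the sum of $\dim\Ker(H-sW-\lambda)$ over $0<s\leq t$. Clearly, $\abs{\Xi(\lambda,t)}\leq\NN(\lambda,t)$.

We also use the classical Weyl law \cite{BS}. Let $\lambda_*<\inf\sigma(H)$, and equip $\Sob^1(\R^d)$ with the inner product given by the form of $H-\lambda_*$. If $U$ is real, bounded and compactly supported, then the operator $S_U$ generated in this space by the form $\int U\abs{u}^2$ satisfies
\begin{equation}
N((1/t,\infty);S_U)=C_d\,t^{d/2}\int U_+^{d/2}dx+o(t^{d/2}),\quad t\to\infty.
\label{b3}
\end{equation}
The same is true in the subspace $\Sob^1_0(B)$, where $B$ is a ball, with the integral taken over $B$.

\subsection{Characteristic values}\label{sec.b2}
Let $R=(I-\Delta)^{-1}$. For $f,g\in\Sob^{-1}$, put
$$
\norm{f}_-^2=(Rf,f),\qquad [f,g]=(Gf,g).
$$
By the resolvent identity,
\begin{equation}
G=R+G^\sharp,\qquad G^\sharp=R(\lambda+1-V)G:\Sob^{-2}\to\Sob^2\ \text{ is bounded.}
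\label{b4}
\end{equation}

We call $t\in\C$ a \emph{characteristic value} of the pair $(H,W)$ if $1/t$ is an eigenvalue of the compact operator $WG$. Multiplicities are algebraic. The real characteristic values are the crossings: a solution $u$ of $(H-tW)u=\lambda u$ corresponds to the eigenvector $f=(H-\lambda)u=tWu$. If $W$ vanishes outside a bounded open set $\Omega$, then $WG$ can be replaced by the operator $WK$ in $L^2(\Omega)$, where $K=\chi_\Omega G\chi_\Omega$.

The operator $WG$ is real and symmetric with respect to the form $[\cdot,\cdot]$. Hence the non-real characteristic values come in conjugate pairs, and the root subspaces of eigenvalues $\mu$, $\mu'$ are $[\cdot,\cdot]$-orthogonal unless $\mu'=\overline\mu$. If $W$ has a fixed sign, then all characteristic values are real.

A crossing is \emph{simple} if its multiplicity is one. Since $Gf$ is an eigenvector of $(WG)^*$, this means that $u$ is unique up to a factor and
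$$
[f,f]=t(Wu,u)\neq0.
$$
As $\abs{t}$ increases, the eigenvalue of $H-tW$ then passes through $\lambda$ with a non-zero speed. It moves \emph{downwards} if $[f,f]>0$ and \emph{upwards} if $[f,f]<0$.

If $W$ and $K$ are changed slightly in the operator norm, then the characteristic values in a given compact set move slightly. In particular, a simple crossing remains a simple crossing with the same direction, and a non-real characteristic value remains non-real. We refer to this as \emph{stability}.

\subsection{Two lemmas}
\begin{lemma}\label{lma.b1}
Let $u$, $v$ be linearly independent real eigenfunctions of $H-tW$ with the eigenvalue $\lambda$. Then $u^2$, $uv$, $v^2$ are linearly independent on every non-empty open set.
\end{lemma}
\begin{proof}
A non-trivial linear combination of $u$ and $v$ is continuous. By unique continuation \cite[Theorem XIII.63]{RS}, it is non-zero on a dense open set. A non-trivial real quadratic form in $u$, $v$ is either definite or a product of two such combinations. In both cases it is non-zero on a dense open set.
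\end{proof}

The next lemma is a genericity statement in the spirit of \cite{Uhl}. We call $h\in C_0^\infty(\omega)$ \emph{arbitrarily small} if it can be chosen as small as we wish in any given $C^m$ norm.

\begin{lemma}\label{lma.b2}
Let $W$ have compact support, let $\omega\neq\varnothing$ be a bounded open set, and let $t_0>0$. There is an arbitrarily small real $h\in C_0^\infty(\omega)$ such that all crossings of $(H,W+h)$ in $[-t_0,t_0]$ are simple and differ from $\pm t_0$.
\end{lemma}
\begin{proof}
Choose $t_1>t_0$ such that the circle $\abs{t}=t_1$ contains no characteristic values. For $h$ in a small neighbourhood of zero, the total multiplicity in the disc $\abs{t}<t_1$ is constant. Take $h$ in this neighbourhood with the maximal number of distinct characteristic values in the disc. Under small changes of $h$, none of them splits. Therefore they depend analytically on $h$, and the real ones stay real. The dimensions of the eigenspaces are upper semicontinuous, so after a further small change of $h$ they are locally constant.

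Let $t$ be one of the crossings, let $\chi\in C_0^\infty(\omega)$ be real, and let $t'$ be the derivative of $t$ in the direction $\chi$. The kernel of $H-t(W+h)-\lambda$ has constant dimension, so first order perturbation theory gives
\begin{equation}
t'((W+h)u,v)+t(\chi u,v)=0
\label{b5}
\end{equation}
for all real $u$, $v$ in this kernel. Thus the products $uv$ span a space of dimension at most one on $\omega$. By Lemma~\ref{lma.b1}, the kernel is one-dimensional. Taking $u=v$ and $\chi\geq0$, $\chi\not\equiv0$ in \eqref{b5}, we see that $((W+h)u,u)\neq0$ and $t'\neq0$. So the crossing is simple, and it can be moved off $\pm t_0$.
\end{proof}

\section{Two levels in one gap}\label{sec.c}

\subsection{Statement and discussion}
In this section $W$ is any bounded real function which tends to zero at infinity.

\begin{theorem}\label{th.c1}
Let $\lambda_1<\lambda_2$ be points of $\R\setminus\sigma(H)$ such that $[\lambda_1,\lambda_2]\cap\sigma_{ess}(H)=\varnothing$. Let $\lambda_*<\min\{\lambda_1,\inf\sigma(H)\}$ and $q=(\lambda_2-\lambda_*)/(\lambda_1-\lambda_*)$. Then
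\begin{equation}
\liminf_{t\to\infty}t^{-d/2}\bigl(\Xi(\lambda_1,t)-\Xi(\lambda_2,qt)\bigr)\geq C_d(q^{d/2}-1)\int W_+^{d/2}dx,
\label{c1}
\end{equation}
where the integral may be infinite.
\end{theorem}

The constant is sharp, because \eqref{c1} is an equality whenever \eqref{a2} holds.

\begin{corollary}\label{cr.c2}
Suppose that $W_+\not\equiv0$.

{\rm (i)} Each gap of $\sigma_{ess}(H)$ contains at most one level $\lambda\notin\sigma(H)$ with $\NN(\lambda,t)=o(t^{d/2})$. In particular, it contains at most one exceptional level.

{\rm (ii)} Let $\lambda\notin\sigma(H)$. Assume that either $\lambda<\inf\sigma_{ess}(H)$, or $n(s;W_-)=o(s^{-d/2})$ as $s\to+0$. Then $\liminf_{t\to\infty}t^{-d/2}\NN(\lambda,t)>0$.
\end{corollary}

The second assumption in (ii) holds if $W_-(x)=o(\abs{x}^{-2})$. For such potentials the conclusion is close to the results of \cite{ADH}.

\subsection{Proof of Theorem~\ref{th.c1}}
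1.
Fix $t>0$ and put $\e=(\lambda_1-\lambda_*)/t$. Consider the family
$$
L_s=H-\lambda_*-s(W+\e),\quad t\leq s\leq qt.
$$
The level $\lambda_*+s\e$ runs from $\lambda_1$ to $\lambda_2$, so $0\notin\sigma_{ess}(L_s)$. If $L_su=0$ and $u\neq0$, then
$$
-((W+\e)u,u)=-s^{-1}((H-\lambda_*)u,u)<0.
$$
Thus the eigenvalues of $L_s$ pass through zero only downwards, and with a non-zero speed. It follows that the function
$$
\nu(s)=\ind\bigl(E_H(-\infty,\lambda_1),E_{L_s}(-\infty,0)\bigr)
$$
is non-increasing and drops by $\dim\Ker L_s$ at each $s\in(t,qt)$. We have $\nu(t)=\Xi(\lambda_1,t)$ and, by the chain rule, $\nu(qt)=\Xi(\lambda_2,qt)-N([\lambda_1,\lambda_2);H)$.

Equip $\Sob^1(\R^d)$ with the inner product used in \eqref{b3}, and let $S$ be the bounded self-adjoint operator generated by the form $\int(W+\e)\abs{u}^2$. Then $\Ker L_s=\Ker(S-1/s)$. Since each $L_s$ is Fredholm, the spectrum of $S$ in $[\frac1{qt},\frac1t]$ is discrete. We obtain
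\begin{equation}
\Xi(\lambda_1,t)-\Xi(\lambda_2,qt)\geq N((\tfrac1{qt},\tfrac1t);S)-N([\lambda_1,\lambda_2);H).
\label{c2}
\end{equation}

2.
Let $B$ be a ball, let $P$ be the orthogonal projection onto $\Sob^1_0(B)$, and let $Q=I-P$. Denote by $\iota_P$ and $\iota_Q$ the restriction maps from $\Ran P$ and $\Ran Q$ to $L^2(B)$. By \eqref{b3}, $s_n(\iota_P)=O(n^{-1/d})$. We claim that
\begin{equation}
s_n(\iota_Q)=o(n^{-1/d}).
\label{c3}
\end{equation}
Indeed, let $B'$ be a smaller concentric ball. A function $u\in\Ran Q$ satisfies $(H-\lambda_*)u=0$ in $B$. So the restriction to $B'$ maps $\Ran Q$ boundedly into $\Sob^2(B')$, and its singular numbers as a map into $L^2(B')$ are $O(n^{-2/d})$. By \eqref{b3}, the restriction to $B\setminus B'$ satisfies $\limsup ns_n^d\leq C_d\meas(B\setminus B')$. This measure can be made arbitrarily small, and \eqref{c3} follows.

3.
Let $S_B=\iota_P^*W\iota_P$. We have $S=(S_B\oplus QSQ)+X$, where
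$$
X=\e\,\iota_P^*\iota_P+\iota_P^*(W+\e)\iota_Q+\iota_Q^*(W+\e)\iota_P.
$$
The singular numbers of the first term are $O(t^{-1}n^{-2/d})$. By \eqref{c3}, those of the other two terms are $o(n^{-2/d})$, uniformly in $t\geq1$. Hence, for any fixed $\delta>0$, the operator $X$ is the sum of a self-adjoint operator of norm at most $\delta/t$ and one of rank $o(t^{d/2})$. Therefore
$$
N((\tfrac1{qt},\tfrac1t);S)\geq N((\tfrac1{qt}+\tfrac\delta t,\tfrac1t-\tfrac\delta t);S_B)-o(t^{d/2}).
$$
By the Weyl law in $B$, for small $\delta$ the right hand side equals
$$
C_d\,t^{d/2}\bigl((q^{-1}+\delta)^{-d/2}-(1-\delta)^{-d/2}\bigr)\int_BW_+^{d/2}dx+o(t^{d/2}).
$$
We substitute this into \eqref{c2}, let $\delta\to0$, and then let $B$ exhaust $\R^d$.
\qed

\subsection{Proof of Corollary~\ref{cr.c2}}
Part (i) follows from \eqref{c1} and $\abs{\Xi}\leq\NN$. For (ii), apply \eqref{c1} with $\lambda_2=\lambda$ and a slightly smaller $\lambda_1$. By monotonicity, $\Xi(\lambda_1,t)\leq\Xi(\lambda_1;H+tW_-,H)$. So it suffices to show that the last quantity is $o(t^{d/2})$.

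If $\lambda<\inf\sigma_{ess}(H)$, this quantity is at most $N((-\infty,\lambda_1);H)<\infty$. In the other case, \eqref{b4} gives $(H-\lambda_1)^{-1}\geq-CR^2$. By \eqref{b1} and \eqref{b2}, the quantity is then at most $N([1,\infty);CtRW_-R)$. This does not exceed the maximal dimension of a subspace of $\Sob^2(\R^d)$ on which
$$
\sum_k\norm{u}^2_{\Sob^2(Q_k)}\leq Ct\sum_ka_k\norm{u}^2_{L^2(Q_k)}.
$$
Here $Q_k$ are the unit lattice cubes and $a_k=\norm{W_-}_{L^\infty(Q_k)}$. Decouple the cubes. A cube contributes nothing if $ta_k\leq c$, and at most $C(ta_k)^{d/4}$ otherwise. The total is at most
$$
C\sum_{j\geq0}2^{jd/4}\,n(c2^j/t;W_-).
$$
For any $\eta>0$ we have $n(s;W_-)\leq\eta s^{-d/2}$ for small $s$, and $n(s;W_-)=0$ for large $s$. So the sum is at most $C\eta t^{d/2}+C(\eta)t^{d/4}$.
\qed

\section{Exceptional levels}\label{sec.d}

\subsection{Statement and discussion}
Throughout this section, $V$ is any bounded real potential and
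$$
\lambda\notin\sigma(H),\qquad \lambda>\inf\sigma_{ess}(H).
$$
We denote by $(\lambda_-,\lambda_+)$ the gap of $\sigma_{ess}(H)$ which contains $\lambda$.

\begin{theorem}\label{th.d1}
There is a real $W\in C^\infty(\R^d)$, tending to zero at infinity, such that $W_+\not\equiv0$ has compact support, $n(s;W_-)=O(s^{-d/2})$ as $s\to+0$, and
$$
\lambda\notin\sigma(H-tW)\quad\text{for all }t\geq0.
$$
\end{theorem}

\begin{theorem}\label{th.d2}
Let $\JJ=(0,\infty)$. If $\lambda-\lambda_-<\lambda_+-\lambda$, one may also take $\JJ=\R\setminus\{0\}$. Let $I_j\subset\JJ$ be disjoint compact intervals of positive length, such that every bounded set meets only finitely many of them. The family may be empty. Assign to each $I_j$ a direction, upward or downward.

Then there is a real $W\in C^\infty(\R^d)$, tending to zero at infinity, with $W_+\not\equiv0$ and the following properties. Each $I_j$ contains exactly one crossing. This crossing is simple and has the assigned direction. There are no other crossings in $\JJ$.
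\end{theorem}

\begin{remark*}
\begin{enumerate}
\item
In Theorem~\ref{th.d1}, $W$ belongs to weak $L^{d/2}$ and to $L^p$ for all $p>d/2$. So \eqref{a2} does not extend to any of these classes.
\item
By Theorem~\ref{th.c1}, for this $W$ every other level $\lambda'\notin\sigma(H)$ of the gap is crossed at least $ct^{d/2}$ times up to the coupling $t$, for large $t$.
\item
The potentials constructed in this section are sparse, and we obtain no pointwise rate of decay for them. Such a rate is proved in Section~\ref{sec.e}, but only for $d=1$.
\item
We do not know whether the restriction on $\lambda$ is needed when $\JJ=\R\setminus\{0\}$.
\end{enumerate}
\end{remark*}

\subsection{A limit operator}
For a bounded open set $\Omega$, let $\F(\Omega)$ be the space of $f\in\Sob^{-1}$ supported in $\overline\Omega$. Its unit ball is compact in $\Sob^{-2}$.

The next lemma is a standard argument with limit operators, cf.\ \cite{LS}. For periodic $V$ one can take $H_\infty=H$ and let $y_n$ be periods.

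\begin{lemma}\label{lma.d3}
For any $\eta>0$ there are a sequence $y_n\in\R^d$, $\abs{y_n}\to\infty$, and an operator $H_\infty=-\Delta+V_\infty$ with a bounded real $V_\infty$, with the following properties.

{\rm (a)} $\dist(\lambda_-,\sigma(H_\infty))\leq\eta$ and $\lambda\notin\sigma(H_\infty)$. The operator $G_\infty=(H_\infty-\lambda)^{-1}$ satisfies $G_\infty\leq(\lambda_+-\lambda)^{-1}$.

{\rm (b)} Put $\tau_ng=g(\cdot-y_n)$ and $[g,g]_\infty=(G_\infty g,g)$. For any bounded open sets $\Omega$, $\Omega'$, there are $\e_n\to0$ such that for all $f\in\F(\Omega)$ and $g\in\F(\Omega')$,
\begin{equation}
\bigl\lvert[f+\tau_ng,f+\tau_ng]-[f,f]-[g,g]_\infty\bigr\rvert\leq\e_n(\norm{f}_-^2+\norm{g}_-^2).
\label{d1}
\end{equation}
\end{lemma}
\begin{proof}
1.
Take a normalised Weyl sequence $\psi_n$ for $\lambda_-$, with $\psi_n$ supported in $\{\abs{x}>n\}$. Let $\chi\in C_0^\infty$, $\chi\not\equiv0$, and $\chi_y(x)=\chi((x-y)/L)$ with $L\geq1$. Then
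$$
\int\norm{(H-\lambda_-)\chi_y\psi_n}^2dy\leq C\bigl(\norm{(H-\lambda_-)\psi_n}^2+L^{-2}\bigr)\int\norm{\chi_y\psi_n}^2dy.
$$
Fix a large $L$. For large $n$ there is $y_n$ such that $\varphi_n=\chi_{y_n}\psi_n\neq0$ and $\norm{(H-\lambda_-)\varphi_n}\leq\eta\norm{\varphi_n}$. Clearly, $\abs{y_n}\to\infty$.

After passing to a subsequence, $V(\cdot+y_n)$ has a weak-$*$ limit $V_\infty$. We may also assume that $\varphi_n(\cdot+y_n)/\norm{\varphi_n}$ converges weakly in $\Sob^2$, and strongly in $L^2$, to some $\varphi$. Then $\norm{\varphi}=1$ and $\norm{(H_\infty-\lambda_-)\varphi}\leq\eta$.

2.
Let $G_n=\tau_n^{-1}G\tau_n$. For $f\in L^2$, the sequence $G_nf$ is bounded in $\Sob^2$, and any of its weak limit points solves $(H_\infty-\lambda)u=f$. So the self-adjoint operator $H_\infty-\lambda$ is onto, hence invertible, and $G_n\to G_\infty$ weakly. The positive part of $G-(\lambda_+-\lambda)^{-1}$ is compact, and $\tau_n\to0$ weakly. This gives the upper bound for $G_\infty$.

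3.
By \eqref{b4}, the forms of $G_n-G_\infty$ are uniformly bounded on $\Sob^{-2}$. They tend to zero pointwise, and hence uniformly on the unit ball of $\F(\Omega')$. In the same way, $(G^\sharp f,\tau_ng)\to0$ uniformly on the unit balls. Finally, $(Rf,\tau_ng)\to0$ uniformly, since the kernel of $R$ and its derivatives decay away from the diagonal.
\end{proof}

We fix $\eta<\lambda-\lambda_-$, so that $G_\infty$ is not non-negative. If $\JJ=\R\setminus\{0\}$, we also require that $\lambda-\lambda_-+\eta<\lambda_+-\lambda$. Then
\begin{equation}
\inf\sigma(G_\infty)<-(\lambda_+-\lambda)^{-1}.
\label{d2}
\end{equation}

Lemma~\ref{lma.d3} will be used as follows. Let $W$ vanish outside $\Omega$, and let $w_n\to w$ uniformly, all these functions vanishing outside $\Omega'$. For large $n$, we identify $L^2(\Omega\cup(\Omega'+y_n))$ with $L^2(\Omega)\oplus L^2(\Omega')$. By \eqref{d1}, the operator $K$ of Section~\ref{sec.b2} for this union converges in norm to $K\oplus K_\infty$, where $K_\infty=\chi_{\Omega'}G_\infty\chi_{\Omega'}$. Thus, \emph{the characteristic values of $(H,W+\tau_nw_n)$ converge to those of $(H,W)$ and $(H_\infty,w)$ taken together}. Stability applies to this convergence.

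\subsection{Model potentials}\label{sec.d3}
\begin{lemma}\label{lma.d4}
There are non-empty bounded open sets $\Omega_\downarrow$, $\Omega_\uparrow$ and $c_0>0$ such that the inequality
\begin{equation}
[f,f]_\infty\geq c_0\norm{f}_-^2
\label{d3}
\end{equation}
holds on $\F(\Omega_\downarrow)$ and on a subspace of codimension one in $\F(\Omega_\uparrow)$, while $[f,f]_\infty<0$ for some $f\in C_0^\infty(\Omega_\uparrow)$.
\end{lemma}
\begin{proof}
We drop the index $\infty$ and work with real distributions.

1.
Fix $x_0\in\R^d$. For $r\geq0$, let $\F_r$ be the space of $f\in\Sob^{-1}$ supported in $\{\abs{x-x_0}\leq r\}$, and put
$$
\gamma(r)=1+\min\{(G^\sharp f,f)\mid f\in\F_r,\ \norm{f}_-\leq1\}.
$$
The minimum is attained, since the form of $G^\sharp$ is weakly continuous on bounded subsets of $\F_r$. We have $[f,f]\geq\gamma(r)\norm{f}_-^2$ on $\F_r$. If $\gamma(r)<1$, equality holds for a unit vector.

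The function $\gamma$ is non-increasing. It is right continuous, as one sees by taking weak limits of minimisers. It is left continuous, because dilations are strongly continuous in $\Sob^{-1}$. It is negative for large $r$, because $G$ is not non-negative.

We can choose $x_0$ so that $\gamma(0)>0$. For $d\geq2$ any point will do, since $\F_0=\{0\}$. For $d=1$ the space $\F_0$ is spanned by the delta function, and we need $G(x_0,x_0)>0$. Here $G(x,x)=u_-(x)u_+(x)$, where $u_\pm$ are linearly independent solutions of $Hu=\lambda u$. As $\lambda>\inf\sigma(H)$, the function $u_+$ has a zero. This zero is simple and is not a zero of $u_-$, so $G(x,x)$ takes both signs.

For $\Omega_\downarrow$ we take a small ball centred at $x_0$.

2.
Let $r_*$ be the first zero of $\gamma$. Let $r$ increase to $r_*$ along a sequence, and let $f_r$ be unit minimisers, so that $[f_r,f_r]=\gamma(r)\to+0$. We may assume that $f_r$ converges weakly to some $f_*$. Then $(G^\sharp f_*,f_*)=-1$, so $f_*$ is a unit minimiser for $r_*$. It follows that $[f_*,g]=0$ for all $g\in\F_{r_*}$, and hence $Gf_*$ vanishes in the ball $\abs{x-x_0}<r_*$.

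Since $Gf_*\not\equiv0$, there is a point $x_1$ with $\abs{x_1-x_0}>r_*$ and $(Gf_*)(x_1)\neq0$. On a fixed small ball $D$ centred at $x_1$, elliptic regularity gives
\begin{equation}
\norm{Gf}_{C^1(D)}\leq C\norm{f}_-,\quad f\in\F_{r_*}.
\label{d4}
\end{equation}
In particular, $(Gf_r)(x_1)\to(Gf_*)(x_1)$. Define $\rho$ by $\rho^{d-1/2}=\gamma(r)$, and let $D_\rho$ be the ball of radius $\rho$ centred at $x_1$. We claim that for $r$ close to $r_*$, the set
$$
\Omega_\uparrow=\{\abs{x-x_0}<r\}\cup D_\rho
$$
has the required properties.

3.
Let $f\in\F_r$, and let $g\in\F(D_\rho)$ have zero mean. Let $\chi_\rho$ be a standard cut-off function which equals one near $\overline{D_\rho}$ and is supported in $D_{2\rho}$. Then $[f,g]$ is the value of $g$ on the function $\chi_\rho(Gf-(Gf)(x_1))$. By \eqref{d4}, the $\Sob^1$ norm of this function is at most $C\rho^{d/2}\norm{f}_-$.

Moreover, $[g,g]\geq\frac12\norm{g}_-^2$ for small $\rho$. Indeed, as $\rho\to0$, any weak limit of such normalised $g$ is an element of $\Sob^{-1}$ with zero mean supported at one point. So it is zero, and $(G^\sharp g,g)\to0$. Therefore
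$$
[f+g,f+g]\geq\gamma(r)\norm{f}_-^2-C\rho^{d/2}\norm{f}_-\norm{g}_-+\tfrac12\norm{g}_-^2.
$$
Since $\rho^d/\gamma(r)=\rho^{1/2}\to0$, this gives \eqref{d3} on a subspace of codimension one.

4.
Let $g$ be $\rho^{-d}$ times the characteristic function of $D_\rho$. Then $\abs{[f_r,g]}\geq c$ and $\abs{[g,g]}\leq C\norm{g}_-^2\leq C\rho^{1-d}$. Hence
$$
[f_r,f_r]\,[g,g]-[f_r,g]^2\leq C\rho^{1/2}-c^2<0.
$$
So the form is negative on some element of $\F(\Omega_\uparrow)$. By dilation and mollification on each of the two balls, it is negative on some element of $C_0^\infty(\Omega_\uparrow)$.
\end{proof}

We now choose smooth compactly supported potentials $w_\downarrow\geq0$ and $w_\uparrow\leq0$, and a number $\theta>1$, with the following property:

\smallskip
\noindent{\bf (M)} \emph{For each of the pairs $(H_\infty,w_\downarrow)$ and $(H_\infty,w_\uparrow)$, the point $t=1$ is a simple crossing, in the direction of the arrow. It is the only crossing in $\JJ\cap[-\theta,\theta]$.}
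\smallskip

Take a non-zero $w_\downarrow\geq0$ in $C_0^\infty(\Omega_\downarrow)$. By \eqref{d3}, all its crossings are positive and downward. We make the first one simple by Lemma~\ref{lma.b2}, with $\omega=\{w_\downarrow>0\}$. We then move it to $t=1$ by multiplying $w_\downarrow$ by a constant.

If $\JJ=(0,\infty)$, take $w_\uparrow\leq0$ in $C_0^\infty(\Omega_\uparrow)$ which is negative on the support of the function $f$ from Lemma~\ref{lma.d4}. Then $\abs{w_\uparrow}^{1/2}G_\infty\abs{w_\uparrow}^{1/2}$ has exactly one negative eigenvalue, and we normalise $w_\uparrow$ so that it equals $-1$. Thus $t=1$ is the only positive crossing, and it is simple and upward.

If $\JJ=\R\setminus\{0\}$, take $\chi\in C_0^\infty$, $0\leq\chi\leq1$, equal to one on a large ball. By \eqref{d2} and Lemma~\ref{lma.d3}(a), the lowest eigenvalue of $\chi^{1/2}G_\infty\chi^{1/2}$ is negative and exceeds in modulus all the positive ones. We make it simple by Lemma~\ref{lma.b2}, and take for $w_\uparrow$ a suitable negative multiple of the perturbed $\chi$.

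For $t_*\in\JJ$, the characteristic values of $(H_\infty,w/t_*)$ are those of $(H_\infty,w)$ multiplied by $t_*$, and the directions are the same. So for $w=w_\downarrow$ or $w=w_\uparrow$, this pair has a simple crossing at $t_*$, and no other crossing in $\JJ$ of modulus at most $\theta\abs{t_*}$.

\subsection{Removing a crossing}
\begin{lemma}\label{lma.d5}
Let $W$ have compact support and let $w\in C_0^\infty$ be real. Suppose that $t_*$ is a simple crossing both of $(H,W)$ and of $(H_\infty,w)$, and that the two directions are opposite. Then there are numbers $\sigma_n\to0$ and arbitrarily small real $h_n\in C_0^\infty(\{w\neq0\})$ with the following property. For large $n$, the two characteristic values of
$$
\bigl(H,\ W+\tau_n((1+\sigma_n)w+h_n)\bigr)
$$
which are close to $t_*$ are non-real.
\end{lemma}
\begin{proof}
1.
Put $\mu=1/t_*$. Let $\Gamma$ be a small circle centred at $\mu$ and let $\sigma_0>0$ be small. For $\abs{\sigma}\leq\sigma_0$, the operator $WK\oplus(1+\sigma)wK_\infty$ has only the eigenvalues $\mu$ and $(1+\sigma)\mu$ inside $\Gamma$. Their real eigenvectors $f_1$, $f_2$ do not depend on $\sigma$. They can be normalised so that $[f_1,f_1]=-[f_2,f_2]_\infty=\pm1$.

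Let $A_n(\sigma)$ be the operator of Section~\ref{sec.b2} for the potential $W+(1+\sigma)\tau_nw$. For large $n$, its Riesz projection associated with $\Gamma$ has rank two. Apply this projection to $f_1$, $f_2$ and orthonormalise the results with respect to $[\cdot,\cdot]$. We obtain a real basis $e_1$, $e_2$ of its range, with
$$
[e_1,e_1]=-[e_2,e_2]=\pm1,\qquad [e_1,e_2]=0.
$$
The basis is continuous in $\sigma$ and converges to $f_1$, $f_2$ as $n\to\infty$, uniformly in $\sigma$. Since $A_n(\sigma)$ is symmetric with respect to $[\cdot,\cdot]$, its matrix in this basis has the form
$$
\begin{pmatrix}\alpha&\beta\\-\beta&\delta\end{pmatrix}.
$$
The entries are real and continuous in $\sigma$, and $\delta-\alpha\to\sigma\mu$ uniformly. By the intermediate value theorem, $\alpha=\delta$ for some $\sigma=\sigma_n\to0$. The eigenvalues are then $\alpha\pm i\beta$. If $\beta\neq0$, we take $h_n=0$.

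2.
Suppose that $\beta=0$. Then $\alpha$ is a semisimple double eigenvalue, and $u_j=Ge_j$, $j=1,2$, are linearly independent eigenfunctions for the crossing $1/\alpha$. By Lemma~\ref{lma.b1}, there is a real $h\in C_0^\infty(\{\tau_nw\neq0\})$ such that
$$
\int hu_1^2\,dx=\int hu_2^2\,dx=0,\qquad \int hu_1u_2\,dx=1.
$$
Add $\e h$ to the potential. Since $[hGe_j,e_k]=\int hu_ju_k\,dx$, the compression of $hG$ to the eigenspace has the eigenvalues $\pm i$. By first order perturbation theory \cite[Section II.2.3]{Kato}, $\alpha$ splits into $\alpha\pm i\e+o(\e)$. It remains to take $\tau_nh_n=\e h$ with a small $\e\neq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.d2}}\label{sec.d5}
1.
Fix $\vartheta\in(1,\theta)$. Choose $a_0>0$ such that $[-a_0,a_0]$ meets no $I_j$, and put $a_k=\vartheta^ka_0$. After shrinking the intervals $I_j$, we may assume that none of them contains a point $\pm a_k$. Let $\JJ_k=\overline\JJ\cap[-a_k,a_k]$.

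We call a compactly supported potential \emph{$k$-good} if it has exactly one crossing in each $I_j\subset\JJ_k$ and no other crossings in $\JJ_k$, and if these crossings are simple, have the assigned directions, and lie in the interiors of the $I_j$.

The potential will be a sum of \emph{pieces} with disjoint supports going to infinity. Each piece is a translate by some $y_n$ of a function close to $w/t_*$, where $w$ is $w_\downarrow$ or $w_\uparrow$ and $t_*\in\JJ$. We start with the single piece $\tau_nw_\downarrow/(2a_0)$. For large $n$ it is $0$-good.

2.
Suppose that the current potential is $k$-good. We make it $(k+1)$-good by finitely many operations of three kinds. In each operation, $n$ is taken large and $h$ is taken small.

(a) Apply Lemma~\ref{lma.b2} on the set where the last piece is non-zero. After this, all crossings in $\JJ_{k+1}$ are simple and differ from $\pm a_{k+1}$.

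(b) Let $t_*$ be a crossing in $\JJ_{k+1}\setminus\JJ_k$. Let $w$ be the model potential whose direction is opposite to that of $t_*$. Apply Lemma~\ref{lma.d5} to $w/t_*$. The pair $(H_\infty,w/t_*)$ has no crossing in $\JJ_{k+1}$ other than $t_*$, because $\theta\abs{t_*}>a_{k+1}$. So, by stability, the crossing $t_*$ disappears, the other crossings in $\JJ_{k+1}$ persist, and no new ones appear there. Repeat this until $\JJ_{k+1}\setminus\JJ_k$ contains no crossings.

(c) For each $I_j\subset\JJ_{k+1}\setminus\JJ_k$, choose an interior point $t_*\in I_j$. Add the piece $\tau_nw/t_*$, where $w$ is the model potential with the assigned direction. This creates the required crossing in $I_j$, and no others in $\JJ_{k+1}$.

3.
To pass to the limit, we impose more conditions on these operations. Once a $k$-good potential is reached, fix a closed complex neighbourhood $\mathcal K_k$ of $\JJ_k$ which contains no characteristic values except the prescribed crossings in $\JJ_k$. We take it so thin that it meets no interval $I_j\not\subset\JJ_k$, and that for $t_*\in\JJ\setminus\JJ_k$ it contains no characteristic value of $(H_\infty,w/t_*)$ except possibly $t_*$ itself. This is possible by (M): those values are real, and they either lie in $\JJ$ and exceed $\theta a_k$ in modulus, or lie outside $\JJ$ and exceed $ca_k$ in modulus.

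We require that after each later operation, $\mathcal K_k$ still contains only the prescribed crossings. As long as this holds, the points $t_*$ used in (b) and (c) lie outside $\mathcal K_k$. So by stability the requirement can be met at the next operation as well.

We also require that the function $h$ in the $m$-th operation has $C^m$ norm at most $2^{-m}$, and that each piece always stays between $\frac12$ and $2$ times the corresponding translate of $w/t_*$. Each operation is subject to only finitely many conditions.

4.
The pieces added in passing from $k$ to $k+1$ are bounded by $C/a_k$. So the potentials converge uniformly to a function $W\in C^\infty$ which tends to zero at infinity, and $W_+\not\equiv0$. The compact operators $WG$ converge in norm. Hence the characteristic values of $(H,W)$ in the interior of $\mathcal K_k$ are the limits of the prescribed crossings. There is one in each $I_j\subset\JJ_k$. It has multiplicity one, and by stability it has the assigned direction. Since $k$ is arbitrary, the theorem follows.
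\qed

\subsection{Proof of Theorem~\ref{th.d1}}
We run the construction of Section~\ref{sec.d5} with $\JJ=(0,\infty)$ and no intervals $I_j$, under two more conditions. We show that only repulsive pieces are then added, and we count them.

1.
Fix $\e\in(0,c_0)$ so small that $\abs{w_\uparrow}^{1/2}(G_\infty+\e R)\abs{w_\uparrow}^{1/2}$ has an eigenvalue below $-\frac12$. Let $W_0,W_1,\dots,W_m$ be the pieces present at some stage, translated back to $\Omega_\downarrow$ or $\Omega_\uparrow$. For a function $f$ on the union of the translated sets, let $f_0,\dots,f_m$ be its parts, also translated back. The first new condition is
\begin{equation}
\Bigl\lvert[f,f]-\sum_{k=0}^m[f_k,f_k]_\infty\Bigr\rvert\leq\e(1-2^{-m-1})\sum_{k=0}^m\norm{f_k}_-^2.
\label{d5}
\end{equation}
It can be met by induction, using \eqref{d1} and the bound $\norm{f}_-^2\leq(m+1)\sum\norm{f_k}_-^2$. The second condition is that the non-real characteristic values created in operation (b) stay non-real at all later finite stages. It can be met by stability.

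2.
We show by induction that all pieces except $W_0$ are modelled on $w_\uparrow$. Suppose that this is true for $W_1,\dots,W_m$. By \eqref{d5} and Lemma~\ref{lma.d4}, the form $[\cdot,\cdot]$ is positive definite on a subspace of codimension $m$ in $L^2$ of the union of the translated sets.

Each of these $m$ pieces has produced a non-real pair. So the root subspaces of the eigenvalues of $WK$ in the upper half-plane span a space $\mathcal M$ of dimension at least $m$. The form vanishes on $\mathcal M$, and $\mathcal M$ is $[\cdot,\cdot]$-orthogonal to any eigenvector $f$ with a real eigenvalue. If $[f,f]<0$, the form would be non-positive on $\mathcal M+\C f$, a space of dimension at least $m+1$. This is impossible. Hence every simple crossing is downward, and the next piece is modelled on $w_\uparrow$.

Thus the positive part of the limiting potential is its first piece. Let $t_k$ be the crossing removed by the $k$-th piece. By construction,
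\begin{equation}
0\leq W_0\leq Cw_\downarrow,\qquad \frac{\abs{w_\uparrow}}{2t_k}\leq-W_k\leq\frac{2\abs{w_\uparrow}}{t_k},\quad k\geq1.
\label{d6}
\end{equation}

3.
Given $t$, consider a finite stage at which the potential is $l$-good with $a_l\geq4t$. It includes all pieces with $t_k\leq t$, and it has no crossings in $[0,4t]$. By \eqref{d5}, the operator $T$ in \eqref{b1} satisfies
$$
T\leq\bigoplus_kT_k,\qquad T_k=\abs{W_k}^{1/2}(G_\infty+\e R)\abs{W_k}^{1/2}.
$$
Using \eqref{b1}, monotonicity and \eqref{b2}, we get
\begin{align*}
0=\Xi(\lambda,4t)&\geq\Xi\Bigl(0;J-4t\bigoplus_kT_k,J\Bigr)\\
&=-N((1,\infty);4tT_0)+\sum_{k\geq1}N((-\infty,-1];4tT_k).
\end{align*}
By \eqref{d6} and the choice of $\e$, each $T_k$ with $k\geq1$ has an eigenvalue below $-1/(4t_k)$. So every $k$ with $t_k\leq t$ contributes at least one to the sum.

On the other hand, $G_\infty+\e R\leq CR$. By \eqref{d6} and the Weyl law, $N((1,\infty);4tT_0)\leq Ct^{d/2}$ for $t\geq1$, with $C$ independent of the stage. Thus
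$$
\#\{k\mid t_k\leq t\}\leq Ct^{d/2},\quad t\geq1.
$$
Each piece meets a bounded number of unit cubes. So \eqref{d6} gives $n(s;W_-)=O(s^{-d/2})$ for the limiting potential.
\qed

\section{Power-like decay in dimension one}\label{sec.e}

\subsection{The statement of the Theorem}
In dimension one the pieces can be packed almost as densely as Corollary~\ref{cr.c2} allows. They then have to be tuned all at once.

\begin{theorem}\label{th.e1}
Let $d=1$, let $V$ be bounded and periodic, and let $\lambda\notin\sigma(H)$, $\lambda>\inf\sigma(H)$. There are points $x_0<x_1$ and a smooth function $U\geq0$, supported in $(x_1,\infty)$, such that
$$
U(x)=O(x^{-2}\log^2x),\quad x\to\infty,
$$
and $\lambda$ is exceptional for $W=\chi_{(x_0,x_1)}-U$.
\end{theorem}

\subsection{Proof of Theorem~\ref{th.e1}}
We may assume that the period is $1$. Let $u_\pm$ be the real Floquet solutions of $Hu=\lambda u$, with $u_\pm(x+1)=\rho^{\pm1}u_\pm(x)$ and $0<\abs{\rho}<1$. We normalise them so that $G(x,y)=u_-(x)u_+(y)$ for $x<y$. Fix $x_0<x_1$ with $u_+(x_1)\neq0$, and put $h_0=u_+'(x_1)/u_+(x_1)$.

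Let $m_\pm(t)\in\R\cup\{\infty\}$ be the value of $\varphi'/\varphi$ at $x_1$, where $\varphi\not\equiv0$ solves $(H-tW)\varphi=\lambda\varphi$ and is square integrable near $\pm\infty$. A number $t$ is a crossing if and only if $m_-(t)=m_+(t)$. Note that $m_-$ does not depend on $U$.

1. \emph{The well.}
The usual Wronskian identity gives $-m_-'(t)=\varphi(x_1)^{-2}\int_{x_0}^{x_1}\varphi^2dx$. For $t\geq0$, this integral is bounded above and below by constant multiples of $\varphi(x_1)^2+\varphi'(x_1)^2/(1+t)$. For bounded $t$ this follows by compactness, and for large $t$ by comparison with the solutions of $-\varphi''=t\varphi$. Hence
\begin{equation}
c\leq-m_-'(t)\leq C(1+m_-(t)^2),\quad t\geq0.
\label{e1}
\end{equation}

Let $t_1<t_2<\cdots$ be the positive roots of $m_-(t)=h_0$. They are eigenvalues of a regular Sturm--Liouville problem on $(x_0,x_1)$, so $cn^2\leq t_n\leq Cn^2$. Also $m_-(0)\neq h_0$, because $\lambda\notin\sigma(H)$. By \eqref{e1}, we can fix $\delta>0$ such that $t_1\geq10\delta$, $t_{n+1}-t_n\geq10\delta$, the function $m_-$ is finite on all the intervals $I_n=[t_n-3\delta,t_n+3\delta]$, and
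\begin{equation}
\abs{m_-(t)-h_0}\geq c\delta\quad\text{for }t\geq0,\ t\notin\textstyle\bigcup_nI_n.
\label{e2}
\end{equation}
From now on, constants may depend on $\delta$. Let $\eta>0$ be a small number, to be fixed below.

2. \emph{The tail.}
Let $w=-w_\uparrow$, where $w_\uparrow$ is the model potential of Section~\ref{sec.d3} for $H_\infty=H$ and $\JJ=(0,\infty)$. By Lemma~\ref{lma.d4}, for small $\e$ each of the operators $w^{1/2}(G\pm\e R)w^{1/2}$ has exactly one negative eigenvalue, and it equals $-1+O(\e)$.

Let $L$ be a large integer, $y_0=0$, and $y_k=y_{k-1}+L\lceil\log(k+1)\rceil$. For a sequence $\mathbf s=(s_k)$ with $\abs{s_k-t_k}\leq\delta$, put
$$
U=\sum_{k\geq1}s_k^{-1}w(\cdot-y_k).
$$
Since $y_k=O(k\log k)$ and $s_k\geq ck^2$, this function has the required decay.

For $h\in\R\cup\{\infty\}$, $h\neq h_0$, let $G_h$ be the resolvent of $H$ at $\lambda$ on $(x_1,\infty)$ with the boundary condition $\varphi'(x_1)=h\varphi(x_1)$. For $h=\infty$ this is the Dirichlet condition, and we write $G_D$. The kernel of $G_h$ is $G(x,y)+\kappa(h)u_+(x)u_+(y)$, where $\kappa(h)$ is bounded on the set $\abs{h-h_0}\geq\eta$, including $h=\infty$.

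Let $f=\sum f_k(\cdot-y_k)$ with $f_k\in L^2(\Omega_\uparrow)$. For $j\neq k$, the $j$-th and $k$-th terms contribute at most $C\abs{\rho}^{\abs{y_j-y_k}}\norm{f_j}_-\norm{f_k}_-$ to $[f,f]$. Moreover, $\abs{(f,u_+)}\leq C\sum\abs{\rho}^{y_k}\norm{f_k}_-$. Therefore
$$
\Bigl\lvert(G_hf,f)-\sum_k[f_k,f_k]\Bigr\rvert\leq\e_L\sum_kk^{-2}\norm{f_k}_-^2,\qquad\abs{h-h_0}\geq\eta,
$$
where $\e_L\to0$ as $L\to\infty$ for fixed $\eta$. Thus $U^{1/2}G_hU^{1/2}$ lies between the two block diagonal operators
$$
\bigoplus_ks_k^{-1}w^{1/2}(G\pm\e_Lk^{-2}R)w^{1/2}.
$$
By the min-max principle, its negative eigenvalues are $-s_k^{-1}(1+O(\e_Lk^{-2}))$, $k\geq1$.

For $t>0$, one has $m_+(t)=h$ if and only if $-1/t$ is one of these eigenvalues. Recall that $s_k=O(k^2)$. Hence, if $L$ is large enough for the given $\eta$, the following holds for all $\mathbf s$. The positive poles of $m_+$ form a sequence $p_k$ with $\abs{p_k-s_k}\leq\delta/2$, and
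\begin{equation}
\abs{m_+(t)-h_0}<\eta\quad\text{if $t\geq0$ and $\abs{t-s_k}>\delta/2$ for all $k$.}
\label{e3}
\end{equation}

3. \emph{The regular part of $m_+$.}
Put $T_D=U^{1/2}G_DU^{1/2}$ and $g=U^{1/2}u_+/u_+(x_1)$. The solution which defines $m_+$, normalised by $\varphi(x_1)=1$, satisfies $\varphi=u_+/u_+(x_1)-tG_DU\varphi$. Differentiating at $x_1$, we obtain
$$
m_+(t)=h_0-t((I+tT_D)^{-1}g,g),\qquad -m_+'(t)=\int\frac{d\nu(\mu)}{(1+t\mu)^2},
$$
where $\nu$ is the spectral measure of $T_D$ for the vector $g$. Write
$$
m_+(t)=\frac{r_n}{t-p_n}+\wt m_n(t),\quad t\in I_n.
$$
Here $r_n=p_n^2\,\nu(\{-1/p_n\})$, and $r_n>0$ because $p_n$ is a pole. The function $-\wt m_n'$ is given by the same integral as $-m_+'$, with the atom at $-1/p_n$ removed. For every other $\mu\in\sigma(T_D)$, the integrand varies on $I_n$ by a factor bounded independently of $n$ and $\mu$.

By \eqref{e3}, there is a point $t'\in[t_n+2\delta,t_n+3\delta]$ with $\abs{m_+'(t')}\leq2\eta/\delta$. Both $r_n/(t'-p_n)^2$ and $-\wt m_n'(t')$ are non-negative, and their sum is $-m_+'(t')$. It follows that $r_n\leq C\eta$ and
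$$
\abs{\wt m_n'(t)}\leq C\eta,\qquad\abs{\wt m_n(t)-h_0}\leq C\eta,\quad t\in I_n,
$$
with $C$ independent of $n$, $\mathbf s$ and $\eta$.

In view of \eqref{e1}, we can now fix $\eta$, and then $L$, so that $m_--\wt m_n$ is strictly decreasing on $I_n$ and has a zero $z_n$ with $\abs{z_n-t_n}\leq\delta/2$. We also take $\eta$ smaller than the right hand side of \eqref{e2}.

4. \emph{Tuning.}
The set of all admissible $\mathbf s$ is convex, and it is compact in the product topology. Since $s_k^{-1}\to0$ uniformly in $\mathbf s$, both $U\in L^\infty$ and $g\in L^2$ depend continuously on $\mathbf s$. Hence so do $p_n$, $\wt m_n$ and $z_n$. The map
$$
(s_n)\mapsto(s_n-p_n+z_n)
$$
is therefore continuous, and it takes this set into itself. By the Schauder--Tychonoff theorem it has a fixed point. For the corresponding $U$ we have $p_n=z_n$ for all $n$.

For $t\in I_n$, $t\neq p_n$, this gives
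$$
(t-p_n)(m_-(t)-m_+(t))=(t-z_n)(m_-(t)-\wt m_n(t))-r_n<0.
$$
At $t=p_n$, the function $m_+$ is infinite and $m_-$ is finite. For $t\geq0$ outside all the intervals $I_n$, we have $m_-(t)\neq m_+(t)$ by \eqref{e2} and \eqref{e3}. Thus there are no positive crossings.
\qed

\end{document}
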